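\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The optimal growth condition for conical singularities]{The Optimal Growth Condition for Conical Singularities of Toda Systems with Real Coupling Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

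\begin{document}

\begin{abstract}
We consider Toda systems on a punctured disc whose coupling matrix $B$ is real, irreducible and symmetrizable, with nonpositive off-diagonal entries. No integrability is assumed. We determine how fast the energy of one component outside radius $r$ must grow if the singularity is not conical. For $B$ of finite type the rate is $r^{-\rho(B)}$, where $\rho(B)$ is the first zero of an explicit determinant, and for every such $B$ we construct a solution with exactly this growth. For $B$ of affine type the optimal rate is $\log(1/r)$. For $B$ of indefinite type the energy is always finite and nonconical solutions always exist. An example shows that the two rates fail without symmetrizability.
\end{abstract}

\maketitle

\section{Introduction}

Call a real $n\times n$ matrix $B=(b_{ij})$ \emph{admissible} if it is irreducible and $b_{ij}\le0$ for $i\ne j$. We study smooth real solutions of
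\begin{equation}\label{eq:toda}
 \partial_z\partial_{\bar z}u_i=-\sum_{j=1}^n b_{ij}e^{u_j},\qquad 1\le i\le n,
\end{equation}
on the punctured unit disc $\D^*$, through the growth as $r\to0$ of the energies
\[
 E_i(r)=\int_{r<|z|<1/2}e^{u_i}\dd x\dd y .
\]
By the Perron--Frobenius theorem, $\xi^{\mathsf T}B=\lambda\xi^{\mathsf T}$ for a unique $\lambda\in\R$ and a unique positive vector $\xi$ with $\sum\xi_i=1$. As for generalized Cartan matrices \cite[Chapter~4]{Kac}, we say that $B$ has \emph{finite}, \emph{affine} or \emph{indefinite type} according as $\lambda>0$, $\lambda=0$ or $\lambda<0$. It is \emph{symmetrizable} if it is a symmetric matrix times a positive diagonal matrix.

\subsection{Conical singularities from slow growth of one component}

\begin{definition}
A solution is \emph{conical} if for every $i$ there are $C_i,\delta_i>0$ such that $e^{u_i}=C_i|z|^{2\delta_i-2}(1+o(1))$ as $z\to0$.
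\end{definition}

Bryant \cite[Proposition~4]{Bryant} showed that finite-energy solutions of the Liouville equation are conical. Mu \cite{Mu} proved that in type $A_n$ it is enough for one $E_i$ to be bounded. Li--Mu--Nie--Shi--Wei--Xu \cite[Theorem~1.2]{LMNSWX} extended this to the Cartan matrix of any complex simple Lie algebra, using holomorphic curves in flag varieties.

Solutions of type $A_n$ with polynomial energy growth were described by Eremenko \cite{Eremenko} on $\C$ and by Zhao \cite{Zhao} on $\C^*$, in terms of linear differential equations with rational coefficients. All these works use integrability, which is not available for general $B$.

Our main result replaces bounded energy by the optimal growth condition, for every symmetrizable $B$ of finite or affine type.

\begin{definition}\label{def:rho}
Let $g_\sigma$ be the $2\pi$-periodic function equal to $\cos\sigma(\theta-\pi)$ on $[0,2\pi]$. For $\Theta=(\theta_1,\dots,\theta_n)\in\R^n$ put $M_\sigma(\Theta)=\bigl(b_{ij}\,g_\sigma(\theta_i-\theta_j)\bigr)_{i,j}$. The \emph{critical exponent} of a symmetrizable $B$ of finite type is
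\[
 \rho(B)=\min\{\sigma>0:\ \det M_\sigma(\Theta)=0\text{ for some }\Theta\}\in(0,\tfrac12].
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $B$ be admissible and symmetrizable.
\begin{enumerate}
\item Suppose that $B$ has finite type. For every nonconical solution and every $i$,
\[
 \lim_{r\to0}r^{\rho(B)}E_i(r)\quad\text{exists and lies in }(0,\infty].
\]
\item For every $B$ of finite type there is a solution for which these $n$ limits are finite and positive.
\item Suppose that $B$ has affine type. For every nonconical solution and every $i$,
\[
 \liminf_{r\to0}\frac{E_i(r)}{\log(1/r)}>0 .
\]
There is a solution for which these $n$ ratios have finite positive limits.
\end{enumerate}
\end{theorem}

Thus a solution is conical as soon as one component has energy $o(r^{-\rho(B)})$, respectively $o(\log(1/r))$, along one sequence of radii. In neither case can $o$ be replaced by $O$.

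If the graph with edges $\{i,j\}$, $b_{ij}<0$, is bipartite, we show that
\begin{equation}\label{eq:bipartite}
 \cos\pi\rho(B)=1-\lambda_{\min}\bigl((b_{ij}/b_{jj})_{i,j}\bigr).
\end{equation}
For $B=\left(\begin{smallmatrix}2&-a\\-a&2\end{smallmatrix}\right)$ this reads $2\cos\pi\rho=a$, so every exponent in $(0,\frac12)$ occurs. The Cartan matrix of a simple Lie algebra with Coxeter number $h$ has least eigenvalue $2-2\cos(\pi/h)$; see \cite{BLM}. Its critical exponent is therefore $1/h$. This value is suggested by the linear theory, where $1/h$ is the least slope of an irregular connection; see Kamgarpour--Sage \cite{KS}. Applying Theorem~\ref{thm:main} at $0$ and at $\infty$ gives the following.

\begin{corollary}
Let $B$ be the Cartan matrix of a simple Lie algebra, and let $u$ solve \eqref{eq:toda} on $\C^*$. Suppose that for some $i$ and $j$,
\[
 \liminf_{r\to0}r^{1/h}\int_{r<|z|<1}e^{u_i}=0=\liminf_{R\to\infty}R^{-1/h}\int_{1<|z|<R}e^{u_j}.
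\]
Then $u$ is conical at both ends and has finite total energy. It is therefore one of the solutions in the Lin--Nie--Wei classification, as stated in \cite[Theorem~1.4]{LMNSWX}.
\end{corollary}

\subsection{Arbitrary admissible matrices}

In \cite[Remark~2.3]{LMNSWX} one indefinite $2\times2$ matrix is shown to admit a finite-energy solution with a cusp. The next theorem identifies all matrices for which finite energy suffices.

\begin{theorem}\label{thm:finite}
Let $B$ be admissible. If $B$ has finite or affine type, every solution with one bounded $E_i$ is conical. If $B$ has indefinite type, all $E_i$ are bounded for every solution, and some radial solution is not conical.
\end{theorem}

Generalized Cartan matrices of finite or affine type are symmetrizable \cite[Lemma~4.6]{Kac}, so the two theorems cover every indecomposable generalized Cartan matrix. For real matrices, symmetrizability cannot be removed from Theorem~\ref{thm:main}.

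\begin{proposition}\label{prop:example}
For every $\eps>0$ there is an admissible $3\times3$ matrix of finite type with a radial solution whose energies are unbounded and are $O((\log(1/r))^\eps)$. There is also such a matrix of affine type.
\end{proposition}

We do not determine the optimal rate for nonsymmetrizable matrices.

\subsection{Method and organization}

Section~\ref{sec:means} proves Theorem~\ref{thm:finite} and the affine case. It uses circular means, as in \cite[Section~2]{LMNSWX}, and the Brezis--Merle inequality \cite{BM}, a standard tool for finite-mass asymptotics (compare \cite{JW}).

In finite type, a solution of infinite energy resembles a conformal map into a simplicial cone, folded along the walls. Section~\ref{sec:rho} identifies $\rho(B)$ with a Poincar\'e constant for loops that meet every wall. In Section~\ref{sec:regular} we prove a nonconcentration estimate by the symmetrization argument familiar from Keller--Segel equations, and use it to regularize the solution. Section~\ref{sec:growth} proves Theorem~\ref{thm:main}(1) by means of Almgren's frequency function \cite{Almgren} and an inequality of \L ojasiewicz type, in the spirit of \cite{Simon}.

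Section~\ref{sec:gluing} proves Theorem~\ref{thm:main}(2) by gluing one-dimensional Liouville profiles along $n$ rays. Such profiles were used for boundary concentration in a scalar equation in \cite{dPPV}. Section~\ref{sec:example} proves Proposition~\ref{prop:example}.

\section{Circular means and finite energy}\label{sec:means}

Put $z=\frac12e^{-t-\ii\theta}$ and $w_i=u_i+\log(4|z|^2)$. On the half-cylinder $t\ge0$, $\theta\in S^1=\R/2\pi\mathbb Z$, the system becomes
\begin{equation}\label{eq:w}
 \Delta w_i=-\sum_jb_{ij}e^{w_j}.
\end{equation}
Conversely, a solution on any half-cylinder gives a solution on $\D^*$ after a translation in $t$. It is conical exactly when $w_i=-2\delta_it+c_i+o(1)$ with all $\delta_i>0$.

A bar denotes the mean in $\theta$. Write $Q(t,L)=(t-L,t+L)\times S^1$ and $\mu=\sum e^{w_i}\dd t\dd\theta$, and set
\[
 J_i(t)=\int_0^t\overline{e^{w_i}},\qquad T_i(t)=\int_0^tJ_i,\qquad T(t)=1+t+\sum_iT_i(t).
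\]
Then $E_i(\frac12e^{-t})=\frac\pi2J_i(t)$ and $T_i(t)/t\le J_i(t)\le T_i(t+1)$. Constants in $\lesssim$ and $\asymp$ may depend on $B$ and on the solution.

If $B=B_s\operatorname{diag}(d_j)$ with $B_s$ symmetric, replacing $w_j$ by $w_j+\log d_j$ turns $B$ into $B_s$. This preserves $\rho(B)$. It also preserves the type, as one sees by pairing $\xi^{\mathsf T}B_s$ with the positive eigenvector of $B_s$. \emph{We therefore take symmetrizable matrices to be symmetric.}

Averaging \eqref{eq:w} gives
\begin{equation}\label{eq:mean}
 \bar w_i(t)=\bar w_i(0)+t\bar w_i'(0)-\sum_jb_{ij}T_j(t).
\end{equation}
Since $|w_i|\le2e^{w_i}-w_i$, for fixed $L$ and $t\ge L$ we obtain
\begin{equation}\label{eq:L1}
 \|w\|_{L^1(Q(t,L))}+\mu(Q(t,L))\lesssim T(t+L+1).
\end{equation}
By interior elliptic estimates, the same bound holds for the $W^{1,3/2}$ norm of $w$ on smaller bands.

Next, $\int_t^{t+1}\bar w_i\le J_i(t+1)$. So \eqref{eq:mean} gives $T_j(t)\lesssim T_i(t+2)+1+t$ whenever $b_{ij}<0$. Irreducibility then yields a quantitative form of \cite[Theorem~2.2]{LMNSWX}:
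\begin{equation}\label{eq:propagation}
 T(t)\lesssim T_i(t+2n)+1+t\qquad\text{for every }i.
\end{equation}
In particular, if one $J_i$ is bounded, then all are.

We use the Green function $G=\frac1{4\pi}\log(\cosh t-\cos\theta)$ of the cylinder. It satisfies $f=G*\Delta f$ for compactly supported $f$, and $G-\bar G=\frac1{2\pi}\log|1-e^{-|t|+\ii\theta}|$.

\begin{lemma}\label{lem:quiet}
Suppose that $t_k\to\infty$, $T(2t_k+1)=O(t_k^2)$ and $\int_{t<2t_k}e^{-|t-t_k|}\dd\mu\to0$. Then $\|w-\bar w\|_{H^2(Q(t_k,1))}\to0$.
\end{lemma}

\begin{proof}
Let $\chi(t)$ be a cutoff supported in $[1,2t_k-1]$ and equal to $1$ on $[2,2t_k-2]$. The function $f=\chi(w-\bar w)$ equals $(G-\bar G)*\Delta f$, and $\int|G-\bar G|\dd\theta\lesssim e^{-|t|}$. The terms of $\Delta f$ containing derivatives of $\chi$ have $L^1$ norm $O(t_k^2)$ and lie at distance at least $t_k-2$ from $t_k$. Hence $\|w-\bar w\|_{L^1(Q(t_k,2))}\to0$.

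On a unit disc centered in $Q(t_k,2)$, write $w_i=v+\eta$ with $\eta$ harmonic and $v=0$ on the boundary. By \cite[Theorem~1]{BM}, $\int\exp(2\pi|v|/\|\Delta v\|_{L^1})\le C$, and here $\|\Delta v\|_{L^1}\to0$. Since $\eta\le e^{w_i}+|v|$, the mean value property bounds $\eta$ from above on the half-size disc. Thus $e^{w_i}$ is bounded in $L^4(Q(t_k,2))$. It tends to $0$ in $L^1$, hence in $L^2$. The interior $H^2$ estimate finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\lambda\ge0$ and let one $J_i$, hence every $J_i$, be bounded. Lemma~\ref{lem:quiet} applies to every sequence $t_k\to\infty$, so $w-\bar w\to0$ uniformly. By \eqref{eq:mean}, $\bar w_i'$ has a limit $-2\delta_i$. As $\bar w_i$ is Lipschitz and $e^{\bar w_i}$ is integrable, $\bar w_i\to-\infty$ and $\delta_i\ge0$.

Let $Z=\{i:\delta_i=0\}$. For $j\in Z$ we have $\sum_{i\in Z}\xi_ib_{ij}\ge\lambda\xi_j\ge0$. For $j\notin Z$ the function $e^{w_j}$ decays exponentially. Therefore
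\[
 \sum_{i\in Z}\xi_i\bar w_i'(t)=\sum_j\sum_{i\in Z}\xi_ib_{ij}\int_t^\infty\overline{e^{w_j}}\ge-Ce^{-ct}.
\]
This is compatible with $\bar w_i\to-\infty$ only if $Z=\emptyset$. Then $\bar w''$ decays exponentially, and the solution is conical.

Now let $\lambda<0$ and put $Y=\xi\cdot\bar w$. Jensen's inequality gives $Y''=|\lambda|\sum\xi_j\overline{e^{w_j}}\ge|\lambda|e^Y$. If $Y'$ were ever nonnegative, $Y$ would blow up in finite time. Hence $|\lambda|\sum\xi_jJ_j\le-Y'(0)$, and the energies are bounded.

Let $\mathcal G\subset\R^{2n}$ be the set of initial data for which the ordinary differential equation $w''=-Be^w$ is solvable on $[0,\infty)$. The last bound gives $|w'|\le C(B)|w'(0)|$ for such data, so $\mathcal G$ is closed. It omits all data with $Y'(0)\ge0$. For small $\eps=\eps(B)$, consider the open set of states satisfying, for some $\delta>0$,
\[
 w_i'<-2\delta,\qquad e^{w_i}<\eps\delta^2\qquad(1\le i\le n).
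\]
After a trajectory enters this set, each $w_i'$ changes by less than $\delta$, so the trajectory is global and conical. Every conical trajectory enters it. The conical data thus form a nonempty open subset of $\R^{2n}$ contained in $\mathcal G$. By connectedness of $\R^{2n}$, they do not exhaust $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Here $B$ is positive semidefinite with kernel $\R\xi$. The constant solution $w_i=\log\xi_i$ proves the last assertion.

A nonconical solution has infinite energy by Theorem~\ref{thm:finite}. By \eqref{eq:propagation} and $J_i\ge T_i/t$, it suffices to show that $T(t)\gtrsim t^2$. Suppose that $T(R_k)=o(R_k^2)$ for some $R_k\to\infty$. Then $\mu(\{t<R_k/2\})=o(R_k)$. By Fubini's theorem there are $t_k\in[R_k/8,R_k/4]$ satisfying the hypotheses of Lemma~\ref{lem:quiet}.

The function $\eta=\xi\cdot w$ is harmonic, and by \eqref{eq:L1} it has no exponentially growing Fourier mode. Hence $\eta=-at+O(1)$ and $\eta_t\to-a$ uniformly, for some $a\in\R$. We have $a>0$, since otherwise $\sum\xi_ie^{w_i}\ge e^\eta\gtrsim1$ and $T\gtrsim t^2$.

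Put $W=w-\eta(1,\dots,1)\in\xi^\perp$, and let $q$ be the positive definite quadratic form of $(B|_{\xi^\perp})^{-1}$. Since $\Delta W=-Be^w$, the function
\[
 P(t)=\int_{S^1}\Bigl(\sum_ie^{w_i}+\tfrac12q(W_t)-\tfrac12q(W_\theta)\Bigr)\dd\theta
\]
satisfies $P'=\int_{S^1}\eta_t\sum_ie^{w_i}\dd\theta$. Infinite energy forces $P\to-\infty$. But Lemma~\ref{lem:quiet} gives $\int_{t_k-1}^{t_k+1}P\ge-o(1)$, a contradiction.
\end{proof}

\section{The critical exponent}\label{sec:rho}

In Sections~\ref{sec:rho}--\ref{sec:gluing}, $B$ is admissible, symmetric and positive definite, and $\rho=\rho(B)$. Choose a basis $\alpha_1,\dots,\alpha_n$ of Euclidean $\R^n$ with $\alpha_i\cdot\alpha_j=b_{ij}$, and write vectors as $V=\sum V_i\alpha_i$. All entries of $B^{-1}$ are positive, so
\begin{equation}\label{eq:cone}
 \alpha_j\cdot V\ge0\text{ for all }j\quad\Longrightarrow\quad V_i\gtrsim|V|\text{ for all }i.
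\end{equation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(S^1,\R^n)$.

The symmetric matrix $M_\sigma(\Theta)$ equals $B$ at $\sigma=0$ and has zero diagonal at $\sigma=\frac12$. Hence $\rho\in(0,\frac12]$ exists, and every $M_\rho(\Theta)$ is positive semidefinite. If $n\ge2$ and the $\theta_i$ are distinct, $M_{1/2}(\Theta)$ is nonzero and traceless. So $\rho<\frac12$ and $g_\rho>0$ for $n\ge2$.

With $\lambda_{\min}$ as in \eqref{eq:bipartite}, the bound $|g_\sigma|\le1$ gives
\[
 c^{\mathsf T}M_\sigma(\Theta)c\ge(\cos\pi\sigma-1+\lambda_{\min})\sum_ib_{ii}c_i^2 .
\]
For a bipartite graph, take $\theta_i=0$ on one class and $\theta_i=\pi$ on the other. Equality then holds for a Perron vector $c$. This proves \eqref{eq:bipartite}.

\begin{lemma}\label{lem:poincare}
If $\gamma\in H^1(S^1,\R^n)$ and each $\alpha_i\cdot\gamma$ has a zero, then $\|\gamma'\|\ge\rho\|\gamma\|$.
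\end{lemma}

\begin{proof}
Fix $\Theta$ and minimize $\|\gamma'\|/\|\gamma\|$ under the constraints $\alpha_i\cdot\gamma(\theta_i)=0$. The minimum $\sigma$ is attained and positive. For a minimizer, $\gamma''+\sigma^2\gamma$ is a linear combination of the $\alpha_j\delta_{\theta_j}$. Suppose $\sigma<\rho$. Since $g_\sigma''+\sigma^2g_\sigma=2\sigma\sin(\pi\sigma)\delta_0$, we get $\gamma=\sum c_j\alpha_jg_\sigma(\cdot-\theta_j)$ with $c\ne0$. The constraints say that $M_\sigma(\Theta)c=0$, contrary to the definition of $\rho$.
\end{proof}

\begin{lemma}\label{lem:loop}
There are $\theta_i\in S^1$ and $c_i>0$ such that the loop $\gamma_*=\sum c_j\alpha_jg_\rho(\cdot-\theta_j)$ has the following properties for every $i$.
\begin{enumerate}
\item If $b_{ij}<0$, then $\theta_j\ne\theta_i$.
\item The function $k_i=\sum_{j\ne i}b_{ij}c_jg_\rho(\cdot-\theta_j)$ satisfies $k_i'(\theta_i)=0$.
\item The function $\alpha_i\cdot\gamma_*$ vanishes at $\theta_i$ and is positive elsewhere.
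\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Theta$ with $M_\rho(\Theta)$ singular. This matrix is admissible and positive semidefinite, so it has a positive null vector $c$. The function $\Theta'\mapsto c^{\mathsf T}M_\rho(\Theta')c$ is minimal at $\Theta$. Varying one coordinate shows that $k_i$ has a global minimum at $\theta_i$. Since $k_i'$ jumps downward at each $\theta_j$ with $b_{ij}<0$, we obtain (1) and (2). Finally, $\alpha_i\cdot\gamma_*=b_{ii}c_ig_\rho(\cdot-\theta_i)+k_i$ vanishes at $\theta_i$, and $g_\rho$ is minimal only at $0$.
\end{proof}

\section{Nonconcentration and regularization}\label{sec:regular}

\begin{lemma}\label{lem:morrey}
There are $\kappa\in(0,\frac14]$ and $C$, depending only on $B$, with the following property. Let $w$ be smooth on the closed unit disc $D_1\subset\R^2$, and put $\mu_i=e^{w_i}\dd x$ and $\mu=\sum\mu_i$. Suppose that $\mu(D_1)\le\Lambda$ and
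\[
 w_i(x)=-\frac1{2\pi}\sum_jb_{ij}\int_{D_1}\log|x-x'|\dd\mu_j(x')+\eta_i(x),\qquad
 |\nabla\eta_i|\le\frac K{|x|}+\Lambda\ \text{ on }D_{1/2}.
\]
Then $\mu(D_r)\le C(1+K+\Lambda r^\kappa)$ for $0<r\le1$.
\end{lemma}

\begin{proof}
We may assume $r<\frac12$. Put $\phi(s)=\max(s,r)^{-2\kappa}$ and $X(x)=(\phi(|x|)-\phi(\frac12))_+\,x$. Expanding $\sum_i\int\operatorname{div}(e^{w_i}X)=0$ and using the symmetry of $B$ gives
\begin{equation}\label{eq:virial}
 \frac1{4\pi}\sum_{i,j}b_{ij}\iint\frac{(X(x)-X(x'))\cdot(x-x')}{|x-x'|^2}\dd\mu_i\dd\mu_j
 =\int\operatorname{div}X\dd\mu+\sum_i\int X\cdot\nabla\eta_i\dd\mu_i .
\end{equation}
For $s'<s$ we have $s'(\phi(s')-\phi(s))\le2\kappa\phi(s)(s-s')$. So the kernel on the left differs from $\Phi=\phi(\max(|x|,|x'|))$ by at most $2\kappa\Phi+2$.

Let $m_i(s)=\mu_i(D_s\cap D_1)$ and $I=\iint\Phi\dd\mu\dd\mu=\int_r^\infty|\phi'|(\sum m_i)^2\dd s$. Then
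\[
 \sum_{i,j}b_{ij}\iint\Phi\dd\mu_i\dd\mu_j=\int_r^\infty|\phi'|\,m^{\mathsf T}Bm\dd s\ge c(B)I .
\]
For small $\kappa$, the left side of \eqref{eq:virial} is therefore at least $cI-C\Lambda^2$. The right side is at most $(2+K)\int\phi\dd\mu+\Lambda^2$, and
\[
 \int\phi\dd\mu=\int_r^\infty|\phi'|\sum_im_i\dd s\le r^{-\kappa}I^{1/2}.
\]
Hence $I^{1/2}\le C(\Lambda+(1+K)r^{-\kappa})$. Since $\mu(D_r)\le r^\kappa I^{1/2}$, the lemma follows.
\end{proof}

Until the end of Section~\ref{sec:growth}, fix a nonconical solution. Its energy is infinite by Theorem~\ref{thm:finite}.

\begin{lemma}\label{lem:weak}
We have $T(t)\gtrsim e^{\kappa t}$.
\end{lemma}

\begin{proof}
The functions $w_i-2t$ solve \eqref{eq:w} in the planar variable $x=e^{t+\ii\theta}$ for $|x|\ge1$. Extend them smoothly to $|x|<1$. This adds a fixed compactly supported source, whose logarithmic potential has gradient at most $K/|x|$. Rescale the disc $|x|<e^t$ to $D_1$, adding $2t$ to each function. The bound $K/|x|$ is unchanged. By \eqref{eq:L1}, the rescaled functions have $L^1$ norm and mass $O(T(t+1))$. After the potentials are subtracted, the harmonic remainder thus has gradient $O(T(t+1))$ on $D_{1/2}$. Lemma~\ref{lem:morrey} gives
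\[
 \sum_iJ_i(s)\le C\bigl(1+T(t+1)e^{\kappa(s-t)}\bigr),\qquad s<t .
\]
Now fix $s$ so that the left side exceeds $2C$.
\end{proof}

Define $U$ by $w_i=-\alpha_i\cdot U$. Then
\begin{equation}\label{eq:U}
 \Delta U=\sum_ie^{-\alpha_i\cdot U}\alpha_i,\qquad \bar U_i=T_i+O(1+t).
\end{equation}
For a function $f$ on the cylinder put $\mathsf e_f(t)=\|f_t\|^2-\|f_\theta\|^2$. We have $\mathsf e_f'=2\langle f_t,\Delta f\rangle$, which gives the Pohozaev identity
\begin{equation}\label{eq:pohozaev}
 \mathsf e_U+2\sum_i\int_{S^1}e^{w_i}\dd\theta=\text{constant}.
\end{equation}

\begin{proposition}\label{prop:regular}
There is $p>2$ with the following property. Let $k$ be a large integer, $\Lambda=T(k+8)$ and $\eps=\Lambda^{-\kappa/2}$. There is a smooth map $V$ on the closure of $Q(0,4)$ such that, uniformly in $k$,
\begin{enumerate}
\item $\|V(t)-U(k+t)/\Lambda\|\lesssim\eps$ for $|t|\le4$, and $\|V\|_{L^\infty}+\|V\|_{W^{1,p}}\lesssim1$;
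\item $\alpha_i\cdot V\ge0$ and $\Delta V_i>0$ for all $i$;
\item $\int_{-4}^4|\mathsf e_V|\dd t\lesssim\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f=\chi(t)U(k+t,\theta)$, where $\chi$ is supported in $[-6,6]$ and equals $1$ on $[-5,5]$. Put $\nu=\Delta f$ and $\delta=1/\Lambda$. A superscript $\delta$ denotes convolution with a standard mollifier of radius $\delta$.

By \eqref{eq:L1}, Lemma~\ref{lem:morrey} applies on each unit disc centered in $Q(k,6)$, with $K=0$ and with $C\Lambda$ in place of $\Lambda$. The cutoff terms in $\nu$ are $O(\Lambda)$ in $L^{3/2}$. Hence
\begin{equation}\label{eq:nu}
 \|\nu\|_{L^1}\lesssim\Lambda,\qquad \int_{D_r(x)}|\nu|\lesssim\Lambda r^\kappa\quad(\delta\le r\le1).
\end{equation}
The second bound holds for $\nu^\delta$ and all $r\le1$.

Jensen's inequality gives $w_i^\delta\le\log(C\Lambda\delta^{-2})\le4\log\Lambda$ on $Q(k,4)$. Let $\omega$ satisfy $\alpha_i\cdot\omega=1$ for all $i$, and set
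\[
 V=\bigl(f^\delta+4(\log\Lambda)\omega\bigr)/\Lambda .
\]
Then (2) holds.

A translation by at most $\delta$ changes $G$ by $O(\delta^{1/2})$ in $L^2$ of any circle. Since $f=G*\nu$, the first part of (1) follows. Next, $|\nabla f^\delta(x)|\lesssim\Lambda+\sum_rr^{-1}\int_{D_r(x)}|\nu^\delta|$, with the sum over dyadic $r\le1$. The term with index $r$ is $O(\Lambda r)$ in $L^1$ and $O(\Lambda r^{\kappa-1})$ in $L^\infty$. Its $L^p$ norm is thus $O(\Lambda r^{1/p+(\kappa-1)(1-1/p)})$, and the exponent is positive for $p$ slightly above $2$. Sobolev embedding completes the proof of (1).

For a function $\phi(t)$ with $|\phi'|\le1$, oddness of $G_t$ gives
\[
 \int\phi'\,\mathsf e_f\dd t=-\iint(\phi(t)-\phi(t'))\,G_t(x-x')\,\nu(x)\cdot\nu(x')\dd x\dd x',
\]
where $x=(t,\theta)$. The kernel is $O(1)$ and its gradient is $O(|x-x'|^{-1})$. Replacing $f$ by $f^\delta$ amounts to mollifying the kernel in both variables. This changes it by $O(\delta^{1/2})$ where $|x-x'|\ge\delta^{1/2}$, and by $O(1)$ elsewhere. By \eqref{eq:nu}, the integral changes by $O(\Lambda^2\eps)$. Taking the supremum over $\phi$ gives $\|\mathsf e_{f^\delta}-\mathsf e_f\|_{L^1}\lesssim\Lambda^2\eps$. Finally, $\int_{-4}^4|\mathsf e_f|\lesssim\Lambda$ by \eqref{eq:pohozaev}. This proves (3).
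\end{proof}

\section{Growth of nonconical solutions}\label{sec:growth}

If $t^{-1}\log T(t)\to\infty$, then Theorem~\ref{thm:main}(1) follows from \eqref{eq:propagation} and $J_i\ge T_i/t$. We assume in this section that $\liminf t^{-1}\log T(t)<\infty$.

Put $S(t)=\|U(t)\|$ and $d_k=\log(S(k+1)/S(k))$. By \eqref{eq:U}, Lemma~\ref{lem:weak} and Proposition~\ref{prop:regular}, for large $k$,
\begin{equation}\label{eq:ST}
 T(t)\lesssim S(t)\lesssim T(k+8)\qquad(|t-k|\le4).
\end{equation}
For $V$ as in Proposition~\ref{prop:regular}, the function $H=\|V\|^2$ satisfies
\begin{equation}\label{eq:H}
 H''=4\|V_t\|^2+2\langle V,\Delta V\rangle-2\mathsf e_V,\qquad
 V\cdot\Delta V=\sum_i(\alpha_i\cdot V)\Delta V_i\ge0 .
\end{equation}

\begin{lemma}\label{lem:doubling}
There is $c>0$ such that $d_{k-1}\le d_k+Ce^{-ck}$ for large $k$. The $d_k$ converge to a finite limit $\sigma\ge\kappa$. Moreover $S(t)\asymp T(t)\asymp T(k+8)$ for $|t-k|\le4$.
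\end{lemma}

\begin{proof}
Choose $\psi$ on $[-4,4]$ with $\psi''=2|\mathsf e_V|/\eps$ and $0\le\psi\le C$, and put $K=\eps e^\psi$. By \eqref{eq:H}, $(H+K)''\ge4\|V_t\|^2+\psi'^2K$. The Cauchy--Schwarz inequality then shows that $\log(H+K)$ is convex. Consequently
\begin{equation}\label{eq:three}
 S(k)^2\le\bigl(S(k-1)+C\Lambda^{1-\kappa/4}\bigr)\bigl(S(k+1)+C\Lambda^{1-\kappa/4}\bigr).
\end{equation}

Write $q_k=e^{d_k}$. By our assumption on $T$, the ratio $T(k+16)/T(k)$ is bounded along a sequence of integers tending to infinity. By \eqref{eq:ST}, there is $M$ such that $q_k,\dots,q_{k+7}\le M$ along this sequence.

Whenever $q_k,\dots,q_{k+7}\le M+1$, we have $\Lambda\lesssim S(k+8)\lesssim S(k)$. Then \eqref{eq:three} and Lemma~\ref{lem:weak} give $1\le(q_{k-1}^{-1}+\eta)(q_k+\eta)$ with $\eta\lesssim e^{-ck}$. For large $k$ it follows that $q_{k-1}\le q_k+C_Me^{-ck}$.

Fix a large $k_0$ with $\sum_{k\ge k_0}C_Me^{-ck}\le1$. Downward induction from the members of our sequence gives $q_k\le M+1$ and $q_{k-1}\le q_k+C_Me^{-ck}$ for all $k>k_0$. So $q_k$ converges, and its limit is at least $e^\kappa$ by Lemma~\ref{lem:weak}. Finally, $T(k+8)\lesssim S(k+8)\lesssim S(k-12)\lesssim T(k-4)$.
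\end{proof}

Decrease $c$ so that $\eps\lesssim e^{-ck}$, and set
\[
 x_k=\sigma-d_k+C_0e^{-ck},\qquad \mathcal D_k=x_{k-4}-x_{k+3}.
\]
For large $C_0$, the sequence $x_k$ eventually decreases to $0$, and $\mathcal D_k\ge\max(e^{-ck},\,d_{k+3}-d_{k-4})$. The next estimate shows that $\sigma\ge\rho$. To treat the case $\sigma=\rho$, we need its exponent to exceed $\frac12$.

\begin{proposition}\label{prop:loj}
There is $\beta\in(\frac12,1)$ such that $\rho-d_k\lesssim\mathcal D_k^{\beta}$ for large $k$. Moreover, $v=e^{-d_kt}V$ satisfies $\|v_t\|_{L^2(Q(0,3))}\lesssim\mathcal D_k^{1/2}$.
\end{proposition}

\begin{proof}
Write $d=d_k$ and $\eta=\mathcal D_k^{1/2}$. By Lemma~\ref{lem:doubling}, $H\asymp1$ and $d\asymp1$.

\emph{Step 1: the frequency.} Put $N=H'/(2H)$ and $R=V_t-NV$. By \eqref{eq:H},
\[
 HN'=2\|R\|^2+\langle V,\Delta V\rangle-\mathsf e_V .
\]
Thus $N$ is increasing up to an error $O(\eps)$. Also $\int_j^{j+1}N=d_{k+j}+O(\eps)$ for $-4\le j\le3$. Hence $N(3)-N(-3)\lesssim\eta^2$, and
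\begin{equation}\label{eq:defect}
 \int_{-3}^3\bigl(\|R\|^2+\langle V,\Delta V\rangle\bigr)\dd t+\sup_{[-3,3]}|N-d|\lesssim\eta^2 .
\end{equation}
This gives the bound on $v_t$.

Let $m_i(t)=\min_\theta\alpha_i\cdot v(t,\theta)\ge0$. Subtracting from $V(t,\cdot)$ a constant vector of length $O(\sum m_i(t))$ gives a loop to which Lemma~\ref{lem:poincare} applies. So $\|V_\theta\|^2\ge\rho^2H-C\sum m_i$. Since $N^2H=\|V_\theta\|^2+\mathsf e_V-\|R\|^2$, integration gives
\[
 \rho^2-d^2\lesssim\eta^2+\sum_i\int_{-1}^1m_i\dd t .
\]
It remains to bound each $\int_{-1}^1m_i$ by a power of $\eta$ greater than $1$.

\emph{Step 2: transport to the circles carrying mass.} Fix $i$, and put $F=\bar V_i'$ and $F_0=d\,\bar v_i(0)e^{dt}$. By Proposition~\ref{prop:regular}(2) and \eqref{eq:defect},
\[
 F'>0,\qquad\int_{-3}^3m_iF'\dd t\lesssim\eta^2 .
\]
As $V$ is bounded and $H\asymp1$, \eqref{eq:cone} gives $\bar v_i(0)\asymp1$. Hence $F_0'\asymp1$. The difference $Z=F-F_0$ is $O(\eta)$ in $L^2(-3,3)$, by the bound on $v_t$. Choose $a\in[-3,-2]$ and $b\in[2,3]$ with $|Z(a)|+|Z(b)|\lesssim\eta$.

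For small $\eta$, the equation $F(\tau(t))=F_0(t)$ defines $\tau:[-1,1]\to[a,b]$, and $|t-\tau(t)|\lesssim|Z(\tau(t))|$. Changing variables gives
\begin{equation}\label{eq:transport}
 \int_{-1}^1m_i(\tau(t))\dd t\lesssim\eta^2,\qquad
 \int_{-1}^1|t-\tau(t)|^2\dd t\lesssim\int_a^bZ^2F'=\int_a^bZ^2F_0'+\tfrac13Z^3\Big|_a^b\lesssim\eta^2 .
\end{equation}

\emph{Step 3: comparison of the two circles.} Let $2<q<p$. Let $A_1^q$ and $A_2^p$ be the Hardy--Littlewood maximal functions on $(-3,3)$ of $\int|v_t|^q\dd\theta$ and $\int|v_\theta|^p\dd\theta$. The weak $(1,1)$ inequality and interpolation give
\[
 \|A_1\|_{L^2}\lesssim\|v_t\|_{L^q}\lesssim\eta^\vartheta,\qquad\|A_2\|_{L^1}\lesssim1,
 \qquad\text{where }\frac1q=\frac\vartheta2+\frac{1-\vartheta}p .
\]
Rescale Morrey's inequality for $W^{1,q}$ from the unit square to the product of the interval between $t$ and $\tau(t)$ with an arc of length $s<1$. It yields
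\[
 |m_i(t)-m_i(\tau(t))|\lesssim\sup_\theta|v(t,\theta)-v(\tau(t),\theta)|
 \lesssim|t-\tau(t)|\,s^{-1/q}A_1(t)+s^{1-1/p}A_2(t).
\]
With \eqref{eq:transport}, we obtain $\int_{-1}^1m_i\lesssim\eta^2+\eta^{1+\vartheta}s^{-1/2}+s^{1-1/p}$. Take $s=\eta^\ell$ with $\frac p{p-1}<\ell<2$, and then $q$ so close to $2$ that $\vartheta>\ell/2$. All three exponents of $\eta$ exceed $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:doubling} and Proposition~\ref{prop:loj}, $T(t)=e^{(\sigma+o(1))t}$ with $\sigma\ge\rho$. If $\sigma>\rho$, then $e^{-\rho t}J_i\to\infty$ by \eqref{eq:propagation}.

Suppose $\sigma=\rho$. Then $x_k\lesssim\mathcal D_k^\beta$, so $x_{k-4}\le x_k+\mathcal D_k\lesssim(x_{k-4}-x_{k+3})^\beta$. With $a=1/\beta-1\in(0,1)$, convexity gives
\[
 x_{k+7}^{-a}-x_k^{-a}\ge a\,x_k^{-a-1}(x_k-x_{k+7})\gtrsim1 .
\]
Thus $x_k\lesssim k^{-1/a}$. The Cauchy--Schwarz inequality gives $\sum_{2^j\le k<2^{j+1}}\mathcal D_k^{1/2}\lesssim2^{j(1-1/a)/2}$, and hence $\sum_k\mathcal D_k^{1/2}<\infty$.

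Put $Y(t)=e^{-\rho t}U(t)$. We have $|\rho-d_k|\lesssim\mathcal D_k^{1/2}$, so the bound on $v_t$ gives
\[
 \|Y(t)-Y(k)\|\lesssim\mathcal D_k^{1/2}\|Y(k)\|\qquad(k\le t\le k+1).
\]
Therefore $Y(t)$ converges in $L^2(S^1)$ to a nonzero limit $\gamma$. By Proposition~\ref{prop:regular}, $\alpha_j\cdot\gamma\ge0$ for all $j$, and so $\bar\gamma_i>0$ for all $i$ by \eqref{eq:cone}. Now \eqref{eq:U} gives $T_i\sim\bar\gamma_ie^{\rho t}$. Since $T_i$ is convex, $J_i\sim\rho\bar\gamma_ie^{\rho t}$.
\end{proof}

\section{Solutions of minimal growth}\label{sec:gluing}

Let $\theta_i$, $c_i$ and $\gamma_*$ be as in Lemma~\ref{lem:loop}. Each coordinate of $\gamma_*$ has positive mean. By \eqref{eq:U} and the convexity of $T_i$, the following result therefore implies Theorem~\ref{thm:main}(2).

\begin{theorem}\label{thm:gluing}
The system $\Delta U=\sum e^{-\alpha_i\cdot U}\alpha_i$ has a smooth solution on a half-cylinder with $U=e^{\rho t}\gamma_*(\theta)+O(t^C)$.
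\end{theorem}

Fix $\epsilon\in(0,\frac14)$ so that the arcs $I_i=\{|\theta-\theta_i|\le4\epsilon\}$ are pairwise disjoint or equal. If $I_i=I_j$ with $i\ne j$, the unit vectors $e_i=\alpha_i/|\alpha_i|$ and $e_j$ are orthogonal by Lemma~\ref{lem:loop}(1). Let $\chi_i(\theta)$ be a cutoff equal to $1$ for $|\theta-\theta_i|\le2\epsilon$ and supported in $|\theta-\theta_i|\le3\epsilon$. On $I_i$ put $\varsigma_i=\sgn(\theta-\theta_i)$.

Call an $\R^n$-valued function $\psi$ \emph{twisted $H^2$} if it is $H^2$ away from the angles $\theta_i$ and, across each of them, the following are $H^2$: the function $\psi_i:=\varsigma_i\,e_i\cdot\psi$, and the part of $\psi$ orthogonal to all $e_j$ with $\theta_j=\theta_i$. With this domain, $-\partial_\theta^2$ is self-adjoint and nonnegative on $S^1$, with discrete spectrum. Fix $K\ge5$ with $K^2$ outside this spectrum, and write $\|g\|_K=\|e^{Kt}g\|_{L^2}$.

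The eigenvalues $\omega$ satisfy $|(\ii\tau-K)^2-\omega|\gtrsim1+\tau^2+\omega$ for $\tau\in\R$. The Fourier transform in $t$ therefore gives a linear operator $\mathcal S$ on the whole cylinder such that $\psi=\mathcal Sg$ is twisted $H^2$ and, off the lines $\theta=\theta_i$,
\begin{equation}\label{eq:S}
 \Delta\psi=g,\qquad\|\psi\|_K+\|\nabla\psi\|_K+\|\nabla^2\psi\|_K\lesssim\|g\|_K .
\end{equation}

\subsection{The approximate solution}

For $b_{ij}<0$, let $\theta_{ij}\in(0,2\pi)$ represent $\theta_i-\theta_j$. For an entire map $F:\C\to\C^n$ define
\begin{align*}
 \zeta_i(s)&=\tfrac{\ii}4b_{ii}\bigl(F_i(s-\ii\pi)-F_i(s+\ii\pi)\bigr),\\
 (\mathcal LF)_i(s)&=\tfrac12b_{ii}\bigl(F_i(s-\ii\pi)+F_i(s+\ii\pi)\bigr)+\sum_{j:\,b_{ij}<0}b_{ij}F_j\bigl(s+\ii(\theta_{ij}-\pi)\bigr).
\end{align*}

\begin{lemma}\label{lem:formal}
There is a finite sum $F=c\,e^{\rho s}+\sum_{k=1}^me^{(1-k)\rho s}P_k(s)$, with vector polynomials $P_k$, such that for $|\operatorname{Im}s|\le1$ and $\re s\to\infty$,
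\begin{equation}\label{eq:matching}
 (\mathcal LF)_i+\log(8\zeta_i'^2/b_{ii})=O(e^{-(K+3)\re s}).
\end{equation}
\end{lemma}

\begin{proof}
On exponential polynomials, $\mathcal L=\mathcal M(\partial_s)$. Here $\mathcal M(\sigma)$ has diagonal entries $b_{ii}\cos\pi\sigma$ and off-diagonal entries $b_{ij}e^{\ii\sigma(\theta_{ij}-\pi)}$. By Lemma~\ref{lem:loop},
\[
 (\mathcal M(\rho)c)_i=\alpha_i\cdot\gamma_*(\theta_i)-\ii k_i'(\theta_i)/\rho=0 .
\]
Since $\mathcal M(0)=B$, the entire function $\det\mathcal M$ is not identically zero. So $\det\mathcal M(\partial_s)$ maps each space $e^{\sigma s}\C[s]$ onto itself. Using the adjugate matrix, we see that $\mathcal L$ maps $e^{\sigma s}\C[s]^n$ onto itself.

The leading term of $\zeta_i$ is $a_ie^{\rho s}$, with $a_i=\frac12b_{ii}c_i\sin\pi\rho>0$. Expand the logarithm in \eqref{eq:matching} in powers of $e^{-\rho s}$. The coefficient of $e^{(1-k)\rho s}$ is a polynomial depending only on $P_1,\dots,P_{k-1}$, and we choose $P_k$ to cancel it. The remainder is $O(|s|^Ce^{-m\rho\re s})$, so a large $m$ suffices.
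\end{proof}

For $\theta\in I_i$ put $s=t+\ii(\theta-\theta_i)$ and $\zeta_i(s)=y+\ii x$. Since $\log\zeta_i$ has derivative $\rho+o(1)$, the pair $(y,x)$ is a conformal coordinate system for large $t$, with
\[
 y\asymp|\zeta_i'|\asymp e^{\rho t},\qquad x/y=\tan\rho(\theta-\theta_i)+o(1).
\]
Define
\begin{align*}
 U_i^{\rm out}&=\re F_i\bigl(t+\ii(\theta-\theta_i-\pi)\bigr)&&(\theta_i<\theta<\theta_i+2\pi),\\
 U_i^{\rm in}&=\tfrac12\re\bigl(F_i(s-\ii\pi)+F_i(s+\ii\pi)\bigr)+\tfrac2{b_{ii}}\log(2\cosh x)&&(\theta\in I_i).
\end{align*}
Set $U_i^*=\chi_iU_i^{\rm in}+(1-\chi_i)U_i^{\rm out}$, $U^*=\sum U_i^*\alpha_i$ and $w_i^*=-\alpha_i\cdot U^*$. Let $q_i=2|\zeta_i'|^2\sech^2x$ on $I_i$ and $q_i=0$ elsewhere, so that $q_i\lesssim e^t$. Since
\[
 U_i^{\rm in}-U_i^{\rm out}=\tfrac2{b_{ii}}\bigl(\log(2\cosh x)-\varsigma_ix\bigr),
\]
we have $U^*=e^{\rho t}\gamma_*+O(t^C)$. We claim that
\begin{equation}\label{eq:residual}
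 |b_{ii}\Delta U_i^*-q_i|+|b_{ii}e^{w_i^*}-q_i|\lesssim e^{-(K+2)t}.
\end{equation}
For $|\theta-\theta_i|\le2\epsilon$ we have $b_{ii}\Delta U_i^*=q_i$ and $w_i^*=-\re(\mathcal LF)_i-2\log(2\cosh x)$, so \eqref{eq:matching} applies. Elsewhere $\Delta U_i^*$, $q_i$ and $e^{w_i^*}$ are all $O(\exp(-c'e^{\rho t}))$ for some $c'>0$, the last by Lemma~\ref{lem:loop}(3).

\subsection{The linearized operator}

Put $L\varphi=\Delta\varphi+\sum_iq_i(e_i\cdot\varphi)e_i$.

\begin{lemma}\label{lem:linear}
For large $t_0$ there is a linear operator $\mathcal P$, defined for $g$ on $\{t>t_0\}$ with $\|g\|_K<\infty$, such that $L\mathcal Pg=g$ and
\[
 |\mathcal Pg|\le Ce^{(1-K)t}\|g\|_K\qquad(t>t_0+1).
\]
The constant $C$ does not depend on $t_0$.
\end{lemma}

\begin{proof}
Right-hand sides are restricted to $t>t_0$ and extended by zero. Call a term \emph{small} if its norm on $\{t>t_0\}$ is $O(e^{-\rho t_0}\|g\|_K)$. It suffices to construct $\varphi$, linearly in $g$, with $\|\varphi\|_K\lesssim\|g\|_K$ and $L\varphi-g$ small. A Neumann series then removes the error. The pointwise bound follows from $q_i\lesssim e^t$ and the interior $H^2$ estimate.

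\emph{Step 1: reduction.} Let $g^{\rm far}$ be the part of $g$ outside the arcs $|\theta-\theta_i|\le\epsilon$. Let $\chi(\theta)$ equal $1$ outside these arcs and vanish near each $\theta_i$. Then $L(\chi\mathcal Sg^{\rm far})-g^{\rm far}$ is a small term plus a commutator, which is supported in the arcs and has norm $O(\|g\|_K)$. We may therefore assume that $g$ is supported in these arcs.

\emph{Step 2: the Darboux transformation.} In the coordinates $(y,x)$ on $I_i$, put $\mathsf D=\tanh x-\partial_x$. Direct computation gives
\begin{equation}\label{eq:darboux}
 (\partial_x^2+2\sech^2x)\mathsf D=\mathsf D\,\partial_x^2,\qquad(\partial_x^2+2\sech^2x)\sech x=\sech x .
\end{equation}
Let $g_i$ be the restriction of $e_i\cdot g$ to $I_i$, and extend $f=g_i/|\zeta_i'|^2$ by zero to $\{y>0\}$. Then $\iint y^{2K/\rho+2}f^2\dd x\dd y\lesssim\|g\|_K^2$. Define
\begin{gather*}
 b(y)=\frac12\int_\R f\sech x\dd x,\qquad A_i(y)=\int_y^\infty\sin(y'-y)\,b(y')\dd y',\\
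 \tilde f_i(y,x)=\cosh x\int_x^\infty\bigl(f(y,x')-b(y)\sech x'\bigr)\sech x'\dd x' .
\end{gather*}
Then $\mathsf D\tilde f_i=f-b\sech x$, $A_i''+A_i=b$, and $|A_i|\lesssim y^{-K/\rho-1/2}\|g\|_K$.

The integrand defining $\tilde f_i$ has total integral zero. For $x<0$ we may thus integrate over $(-\infty,x)$ instead and change the sign. In both cases the kernel is at most $2e^{-|x-x'|}$. Hence $\|\tilde f_i(y,\cdot)\|_{L^2}\lesssim\|f(y,\cdot)\|_{L^2}$. Where $|\theta-\theta_i|\ge2\epsilon$, we also have $|\tilde f_i|\lesssim e^{-c'y}\|f(y,\cdot)\|_{L^2}$.

\emph{Step 3: the parametrix.} Set
\begin{gather*}
 \psi=\mathcal S\Bigl(g+\sum_i\bigl(\varsigma_i\chi_i|\zeta_i'|^2\tilde f_i-g_i\bigr)e_i\Bigr),\\
 \Phi_i=\mathsf D\psi_i+A_i\sech x,\qquad
 \varphi=\psi+\sum_i\chi_i(\Phi_i-\varsigma_i\psi_i)e_i .
\end{gather*}
The argument of $\mathcal S$ has norm $O(\|g\|_K)$, so $\|\varphi\|_K\lesssim\|g\|_K$. Outside the arcs $I_i$ we have $L\varphi=g$. The same holds on $I_i$ for the part orthogonal to all $e_j$ with $\theta_j=\theta_i$.

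On $I_i$ we have $e_i\cdot\varphi=\chi_i\Phi_i+(1-\chi_i)\varsigma_i\psi_i$ and $(\partial_x^2+\partial_y^2)\psi_i=\chi_i\tilde f_i$. By \eqref{eq:darboux}, in the sense of distributions,
\[
 (\Delta+q_i)\Phi_i=g_i+|\zeta_i'|^2\bigl((1-\chi_i)\,b\sech x-(\partial_x\chi_i)\tilde f_i\bigr).
\]
The last term is supported in $|\theta-\theta_i|\ge2\epsilon$, and so is small. The same is true of $(1-\chi_i)(\Delta+q_i)\psi_i$. What remains is the commutator $[\Delta,\chi_i](\Phi_i-\varsigma_i\psi_i)$, which equals $-[\Delta,\chi_i]\partial_x\psi_i$ up to small terms. In the coordinates $(t,\theta)$, the coefficients of $\partial_x$ and their derivatives are $O(e^{-\rho t})$. So this term is small by \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
The equation for $U=U^*+\varphi$ has the form $L\varphi=\mathcal N(\varphi)$. By \eqref{eq:residual}, $|\mathcal N(0)|\lesssim e^{-(K+2)t}$, and for $|\varphi|,|\tilde\varphi|\le1$,
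\[
 |\mathcal N(\varphi)-\mathcal N(\tilde\varphi)|\lesssim\bigl(e^{-(K+2)t}+e^t(|\varphi|+|\tilde\varphi|)\bigr)|\varphi-\tilde\varphi| .
\]
Consider the map $g\mapsto\mathbf 1_{\{t>t_0+1\}}\mathcal N(\mathcal Pg)$ on the ball $\|g\|_K\le1$. Its value at $0$ has norm $O(e^{-2t_0})$. By Lemma~\ref{lem:linear}, its Lipschitz constant is $O(e^{(3-K)t_0})$. For large $t_0$ it has a fixed point $g$. Then $U^*+\mathcal Pg$ solves the system on $\{t>t_0+1\}$, is smooth by elliptic regularity, and has the required asymptotics.
\end{proof}

\section{Nonsymmetrizable examples}\label{sec:example}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $\ell\ge1$ be close to $1$ and put $a=\ell+\ell^{-2}\le2$. With $v=-w$ and indices modulo $3$, consider
\[
 v_i''=2e^{-v_i}-ae^{-v_{i-1}} .
\]
Its matrix is admissible with $\lambda=2-a$. It has finite type if $\ell>1$ and affine type if $\ell=1$.

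\emph{The return map.} At a time $t_k$ with $v_k'=0$, describe the state by
\[
 s_2=2e^{-v_k/2},\quad s_1=v_{k+2}',\quad s_0=v_{k+1}'+\tfrac a2s_2,\quad X=v_{k+1},\quad Y=v_{k+2}.
\]
Put $s_3=as_2-s_0$. Suppose that $s_0,s_1,s_2$ are large with ratios close to $1$, that $X\ge s_2/2$, and that $\frac25\le Y/X\le1$.

During the next $X/(2s_3)$ units of time, $e^{-v_{k+1}}$ and $e^{-v_{k+2}}$ are $O(e^{-cX})$. So $v_k'^2+4e^{-v_k}$ is conserved up to $O(e^{-cX})$, where $c>0$ may change from line to line. Up to the same error, $v_k'$ rises to $s_2$, the integral of $e^{-v_k}$ is $s_2/2$, and $v_{k+1}'$ falls to $-s_3$. From then on, $e^{-v_k}$ and $e^{-v_{k+2}}$ are $O(e^{-cX})$, and $v_{k+1}'^2+4e^{-v_{k+1}}$ is conserved to the same accuracy, until $v_{k+1}'$ has a simple zero $t_{k+1}$. In both phases the $v_i$ are affine in $t$ up to $O(\log s_2)$.

Thus $\tau=t_{k+1}-t_k=(1+o(1))X/s_3$ as $X\to\infty$. The new state depends continuously on the old one and equals
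\[
 (s_1,s_2,s_3)+O(e^{-cX}),\qquad X^+=(1+o(1))(Y+s_1\tau),\qquad Y^+=(1+o(1))s_2\tau .
\]
In particular $X^+\ge1.3X$, and the conditions on $X$ and $Y/X$ persist. The energy gained in this step is comparable to $s_2$.

\emph{Shooting.} The linear map $(s_0,s_1,s_2)\mapsto(s_1,s_2,s_3)$ has the eigenvalue $\ell$, with eigenvector $(1,\ell,\ell^2)$. Its other two eigenvalues are close to $(1\pm\sqrt5)/2$. Let $p_0,p_+,p_-$ be the corresponding coordinates. Start with $p_0=X=Y$ large, $p_-=0$ and $p_+\in[-1,1]$.

As long as $|p_+|\le1$, the bound $|p_-|\le1$ persists. The errors $O(e^{-cX})$ have a small sum, so $p_0\asymp\ell^k$ stays large and our hypotheses continue to hold. An interval of initial data on which $p_+$ runs from $-1$ to $1$ within $[-1,1]$ at step $k$ contains a closed subinterval with the same property at step $k+1$, because $p_+$ is expanded. A point in all these intervals gives an infinite sequence of steps.

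For this solution $t_k\gtrsim(1.3/\ell)^k$, so it exists for all $t\ge0$. Its total energy at time $t_k$ is comparable to $\sum_{j<k}\ell^j$. This is unbounded, and it is $O(t_{k-1}^\eps)$ when $\ell$ is equal or sufficiently close to $1$. By \eqref{eq:propagation}, every component has unbounded energy.
\end{proof}

\end{document}
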